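\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dB}{\,d\overleftarrow{B}}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Implicit schemes for BDSDEs in $L^p$]{Implicit schemes for backward doubly stochastic differential equations in $L^p$: a sharp threshold and order $1/2$ in the full range}
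\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar backward doubly stochastic differential equations with a general terminal value and random coefficients. The coefficient $g$ of the backward noise may depend on $Z$, with Lipschitz constant $\alpha<1$. Hu, Nualart and Song proved that the implicit scheme has order $1/2$ in $L^p$ when $g$ is a deterministic function of $Y$. We show that their estimate extends to the general equation if and only if $\alpha<\alpha_p$, where $\alpha_p$ is the best constant in a one-dimensional Gaussian inequality and is of order $p^{-1/2}$. We then add to the scheme a limiter without tuning parameters, and obtain order $1/2$ for every $\alpha<1$ and every $p\ge2$. Both estimates rest on a new $L^p$-regularity theorem for $Z$, which needs moments of some order $q>p$ instead of $q>2p$.
\end{abstract}

\maketitle

\section{Introduction}

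Consider two independent one-dimensional Brownian motions $W$ and $B$ on $[0,T]$, realized on the product of two Wiener spaces. With all $\sigma$-fields completed, put
\[
\cF^W_t=\sigma(W_s,\,s\le t),\qquad \cF^B_{t,T}=\sigma(B_s-B_t,\,s\ge t),\qquad \cF_t=\cF^W_t\vee\cF^B_{t,T}.
\]
This paper is about the time discretization of the scalar backward doubly stochastic differential equation (BDSDE)
\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tf(u,Y_u,Z_u)\,du+\int_t^Tg(u,Y_u,Z_u)\dB_u-\int_t^TZ_u\,dW_u ,
\end{equation}
where $\xi$ is $\cF_T$-measurable and $f,g$ are random. Pardoux and Peng \cite{PP} solved \eqref{eq} for Lipschitz coefficients, provided that the Lipschitz constant $\alpha$ of $g$ in $z$ is less than $1$.

Most error estimates for \eqref{eq} follow the $L^2$-regularity method of Zhang \cite{Zh} and concern data driven by a forward diffusion. Aboura \cite{Ab} and Aman \cite{Am} considered this setting. For $g$ depending on $z$, order $1/2$ in $L^2$ is due to Bachouch, Ben Lasmar, Matoussi and Mnif \cite{BBMM}, and under Lipschitz assumptions to Bachouch and Matoussi \cite{BM}. The work closest to ours is that of Hu, Nualart and Song \cite{HNS}, which builds on \cite{HNS11}. Without any forward diffusion, they proved that the scheme of \cite{BBMM} has order $1/2$ in $L^p$, $p\ge2$. They assume that $g=g(y)$ is deterministic, that the coefficients are $C^2$, and that the data have two Malliavin derivatives in $L^q$ with $q>2p$.

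Equation \eqref{eq} is stable in every $L^p$, $p\ge 2$, as soon as $\alpha<1$. One might therefore expect the estimate of \cite{HNS} to hold in this whole range. It does not. Let $N$ be a standard normal variable and define
\begin{equation}\label{ap}
\alpha_p=\max\big\{a\ge0:\ \|\E U+a\,\E(UN)\,N\|_p\le\|U\|_p\ \text{ for all }U\in L^p(\sigma(N))\big\}.
\end{equation}
Then $\alpha_2=1$, while $\alpha_p<1$ for $p>2$ and $\alpha_p\asymp p^{-1/2}$. On uniform partitions our results read as follows.
\begin{itemize}
\item For $\alpha<\alpha_p$, the scheme satisfies the $L^p$ estimate of order $1/2$ (Theorem \ref{T2}). Here $f$ and $g$ are random and of class $C^{1,\lambda}$, and any $q>p$ suffices.
\item For $\alpha\ge\alpha_p$, the estimate fails for a linear equation. For $\alpha>\alpha_p$, the error can grow exponentially even if the terminal value is smooth and is not approximated (Theorem \ref{T3}).
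\item A modification of the scheme, costing one more conditional expectation per step, satisfies the estimate for all $\alpha<1$ and all $2\le p<q$ (Theorem \ref{T4}).
\end{itemize}
Conditions on gradient noise that depend on $p$ are known for stochastic PDEs \cite{BrV}. The present one is created by the discretization alone.

The dependence of $g$ on $z$ also obstructs the proof of regularity in \cite{HNS}. The exponential formula for the linearized equation is lost, and a second Malliavin differentiation puts a product $D_\theta Z\,D_uZ$ under the backward integral. We differentiate the nonlinear equation only once. On short intervals we compare it with a Markovian equation, to which we apply the perturbation argument of Meyers \cite{Me}; see \cite{BeV} and \cite[Appendix A]{Ag} for stochastic Meyers estimates. This shows that the linearized coefficients change little when $W$ is resampled on a short interval, a device taken from Geiss and Ylinen \cite{GY}. A summation over dyadic scales then gives the regularity of $Z$ without logarithmic loss (Theorem \ref{T1}).

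Section 2 fixes notation, and Section 3 states the results. Their proofs occupy Sections 4 to 8.

\section{Notation and preliminaries}

\subsection{Stochastic integrals}
A process $X$ is \emph{adapted} if it is measurable and $X_t$ is $\cF_t$-measurable. Let $\cG_t=\cF^W_t\vee\cF^B_{0,T}$ and $\E_t=\E(\cdot|\cG_t)$. On $\cF^W_T\vee\cF^B_{t,T}$-measurable variables, $\E_t$ coincides with $\E(\cdot|\cF_t)$. For $X\in L^2$, let $\cM X$ be the integrand in
\[
X=\E_0X+\int_0^T(\cM X)_t\,dW_t.
\]
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $r'$ for the conjugate exponent, and
\[
\|X\|_{r,I}=\Big\|\Big(\int_I|X_t|^2dt\Big)^{1/2}\Big\|_r,\qquad \|X\|_{H^r}=\|X\|_{r,[0,T]}.
\]
If $r\ge2$ and $I$ is the disjoint union of intervals $I_l$, then
\[
\sum_l\|X\|_{r,I_l}^r\le\|X\|_{r,I}^r,\qquad \|X\|_{r,I}^2\le\sum_l\|X\|_{r,I_l}^2\le\int_I\|X_t\|_r^2\,dt.
\]
These facts and the inequalities of Doob and Burkholder--Davis--Gundy (BDG) will be used freely. We need two more inequalities from \cite{Ga}, valid for $r\ge1$. For a monotone family of $\sigma$-fields $\mathcal A_t$ and $X\ge0$,
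\begin{equation}\label{dual}
\Big\|\int\E(X_t|\mathcal A_t)\,dt\Big\|_r\le r\Big\|\int X_t\,dt\Big\|_r,
\end{equation}
and likewise for sums. For $\cG_{t_i}$-measurable $b_i\ge0$,
\begin{equation}\label{garsia}
\E_{t_i}\sum_{j\ge i}b_j\le\E_{t_i}X\ \text{ for all }i\quad\Longrightarrow\quad\Big\|\sum_jb_j\Big\|_r\le r\|X\|_r .
\end{equation}

For a deterministic partition $\pi=\{0=t_0<\dots<t_n=T\}$, let $\Delta_i=t_{i+1}-t_i$ and $|\pi|=\max_i\Delta_i$. The increments of $W$ and $B$ on $[t_i,t_{i+1}]$ are $\Delta W_i$ and $\Delta B_i$. For $p\ge2$ put
\[
V_p(X)=\sup_\pi\Big\|\Big(\sum_i|X_{t_{i+1}}-X_{t_i}|^2\Big)^{1/2}\Big\|_p .
\]
The BDG inequalities, in both directions of time, give
\begin{equation}\label{ito}
V_p(X)\le C(\|\varphi\|_{H^p}+\|\psi\|_{H^p}+\|z\|_{H^p})\quad\text{if }dX=\varphi\,dt+\psi\dB+z\,dW .
\end{equation}
Inserting the points $t_i+x\Delta_i$ into $\pi$ and integrating over $x\in[0,1]$, we also get
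\begin{equation}\label{mod}
\Big\|\Big(\sum_i\int_{t_i}^{t_{i+1}}\big(|X_t-X_{t_i}|^2+|X_t-X_{t_{i+1}}|^2\big)dt\Big)^{1/2}\Big\|_p\le|\pi|^{1/2}V_p(X).
\end{equation}

\subsection{Malliavin calculus}
Let $D$ be the Malliavin derivative with respect to $W$; see \cite{Nu}. \emph{Differentiable} means belonging to $\mathbb D^{1,2}$ for variables, and to $L^2(dt;\mathbb D^{1,2})$ for processes. Differentiation \emph{along an interval} $I$ treats the increments of $W$ outside $I$ as parameters.

Let $\bK$ be a closed subspace of $L^2[0,T]$ with orthogonal projection $P_\bK$. Denote by $\E^\bK$ the conditional expectation given $B$ and all $\int k\,dW$ with $k\perp\bK$. For differentiable $X$ and $r\ge2$,
\begin{equation}\label{poin}
D\E^\bK X=(1-P_\bK)\E^\bK DX,\qquad \|X-\E^\bK X\|_r\le C_r\|P_\bK DX\|_{H^r}.
\end{equation}
The second statement is the Gaussian Poincar\'e inequality \cite{Pi}, applied conditionally. We write $\E^I$ when $\bK=L^2(I)$. This operator preserves adaptedness.

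\section{Main results}

Throughout, $x=(y,z)$, $\Theta=(Y,Z)$, and $h$ stands for either $f$ or $g$.

\subsection{Estimates on solutions and linear BDSDEs}
The following condition is always in force.
\begin{description}
\item[(H1)] The processes $h(\cdot,x)$ are adapted, and for some $L>0$ and $0\le\alpha<1$,
\begin{align*}
|f(t,x)-f(t,x')|&\le L|y-y'|+L|z-z'|,\\
|g(t,x)-g(t,x')|&\le L|y-y'|+\alpha|z-z'|.
\end{align*}
\end{description}
The next two lemmas are variants of standard results \cite{PP,BM}. In both, \eqref{eq} is posed on an interval $[s,b]$, with $\xi\in L^2(\cF_b)$ and $\|h(\cdot,0)\|_{2,[s,b]}<\infty$.

\begin{lemma}\label{L1}
For $r\ge2$, the unique square integrable solution satisfies
\[
\Big\|\sup_{[s,b]}|Y|\Big\|_r+\|Z\|_{r,[s,b]}\le C\Big(\|\xi\|_r+\Big\|\int_s^b|f(t,0)|dt\Big\|_r+\|g(\cdot,0)\|_{r,[s,b]}\Big),
\]
where $C$ depends only on $L,\alpha,T$ and an upper bound for $r$.
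\end{lemma}

When $f$ and $g$ are $C^1$ in $x$, put $c_t=(c^f_t,c^g_t)=(\nabla f,\nabla g)(t,\Theta_t)$. For data $\sd=(\eta,\varphi,\psi)$, consider the linear equation
\begin{equation}\label{lin}
v_t=\eta+\int_t^b\big(c^f_u\cdot(v_u,F_u)+\varphi_u\big)du+\int_t^b\big(c^g_u\cdot(v_u,F_u)+\psi_u\big)\dB_u-\int_t^bF_u\,dW_u .
\end{equation}
We denote its solution by $(v[\sd],F[\sd])$. We write $(v^\theta,F^\theta)$ for the solution on $[\theta,b]$ with data
\[
\sd^\theta=\big(D_\theta\xi,\ (D_\theta f)(\cdot,\Theta),\ (D_\theta g)(\cdot,\Theta)\big).
\]

\begin{lemma}\label{L2}
Let $f,g$ be $C^1$ in $x$. Suppose that $\xi$ and $h(t,x)$ are differentiable along $I\subset[s,b]$, that $D_\theta h(t,x)$ is measurable and continuous in $x$, and that $\E\iint\sup_x|D_\theta h(t,x)|^2d\theta\,dt<\infty$. Then $\Theta$ is differentiable along $I$, and for almost every $\theta\in I$,
\[
D_\theta\Theta_t=(v^\theta_t,F^\theta_t)1_{\{t\ge\theta\}},\qquad Z_\theta=v^\theta_\theta .
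\]
\end{lemma}

\subsection{The path regularity of $Z$}
We return to $[0,T]$ and introduce a condition on the time variable.
\begin{description}
\item[(H2)$_p$] The variables $\xi$ and $h(0,0)$ belong to $L^p$, $h$ is continuous in $t$, and
\[
\Big\|\sup_x|h(t,x)-h(s,x)|\Big\|_p\le L|t-s|^{1/2}.
\]
\end{description}

\noindent\textbf{Assumption (A).} For some $q>2$ and $\lambda\in(0,1]$, condition (H2)$_q$ holds together with the following.
\begin{itemize}
\item[(i)] $h$ is $C^1$ in $x$, and $|\nabla h(t,x)-\nabla h(t,x')|\le L|x-x'|^\lambda$.
\item[(ii)] $\xi$ and $h(t,x)$ are differentiable, $D_\theta h(t,x)$ is measurable and continuous in $x$, and
\[
\|D_\theta\xi\|_q+\Big\|\sup_x|D_\theta h(t,x)|\Big\|_q\le L\quad\text{for all }\theta,t .
\]
\item[(iii)] The data $\sd^\theta$ are differentiable. With $|\sd|_t=\|\eta\|_q+\|\varphi\|_{q,[t,T]}+\|\psi\|_{q,[t,T]}$,
\[
|\sd^\theta-\sd^{\theta'}|_\theta\le L(\theta-\theta')^{1/2},\qquad |D_u\sd^\theta|_u\le L,\qquad\theta'\le\theta\le u .
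\]
\end{itemize}
For deterministic $f$ and $g$, conditions (ii) and (iii) say only that $D_\theta\xi$ and $D_uD_\theta\xi$ are bounded in $L^q$, and that $\theta\mapsto D_\theta\xi$ is $\frac12$-H\"older in $L^q$.

\begin{theorem}\label{T1}
Under Assumption (A), for any $\alpha<1$, the process $Z$ has an adapted version such that $\sup_t|Z_t|\in L^q$ and $V_p(Z)<\infty$ for all $2\le p<q$.
\end{theorem}

\subsection{The implicit scheme}
Let $L|\pi|<1$ and $\xi^\pi\in L^p(\cF_T)$. The scheme of \cite{BBMM,HNS} starts from $Y^\pi_n=\xi^\pi$, $Z^\pi_n=0$. For $i=n-1,\dots,0$ it sets
\begin{gather}
U_i=Y^\pi_{i+1}+g(t_{i+1},Y^\pi_{i+1},Z^\pi_{i+1})\Delta B_i,\label{S1}\\
Z^\pi_i=\Delta_i^{-1}\E(U_i\Delta W_i|\cF_{t_i}),\qquad Y^\pi_i=\E(U_i|\cF_{t_i})+f(t_i,Y^\pi_i,Z^\pi_i)\Delta_i .\label{S2}
\end{gather}
On $[t_i,t_{i+1})$ let $Z^{1,\pi}=\cM U_i$ and $Z^{0,\pi}=Z^\pi_i$. We measure the error by
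\[
\cE_p(\pi)=\Big\|\max_i|Y_{t_i}-Y^\pi_i|\Big\|_p+\|Z-Z^{1,\pi}\|_{H^p}+\|Z-Z^{0,\pi}\|_{H^p}.
\]
The first two terms are those estimated in \cite{HNS}. For variables $\hat Z_i\in L^p(\cF_{t_i})$ with $\hat Z_n=0$, put
\[
\cR_p(\pi,\hat Z)=\Big\|\Big(\sum_i\int_{t_i}^{t_{i+1}}\big(|Z_t-\hat Z_i|^2+|Z_t-\hat Z_{i+1}|^2\big)dt\Big)^{1/2}\Big\|_p,
\]
and let $\cR_p(\pi)$ be the infimum over $\hat Z$. We call $\pi$ \emph{$a$-admissible} if
\[
\alpha^2\Delta_{i-1}\le a^2\Delta_i,\qquad 1\le i<n .
\]
Uniform partitions are $a$-admissible for $a\ge\alpha$. If $g$ does not depend on $z$, every partition is.

\begin{theorem}\label{T2}
Let $p\ge2$ and $0<a<\alpha_p$, and assume (H2)$_p$. There are $K,\delta>0$, independent of $\pi$ and $\xi^\pi$, such that the following hold for $a$-admissible $\pi$ with $|\pi|<\delta$.
\begin{itemize}
\item[(a)] $\cE_p(\pi)\le K\big(\|\xi-\xi^\pi\|_p+|\pi|^{1/2}+\cR_p(\pi)\big)$, and $\cR_p(\pi)\to0$ as $|\pi|\to0$.
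\item[(b)] If Assumption (A) holds with some $q>p$, then
\begin{equation}\label{main}
\cE_p(\pi)\le K\big(\|\xi-\xi^\pi\|_p+|\pi|^{1/2}\big).
\end{equation}
\end{itemize}
\end{theorem}

The range $\alpha<\alpha_p$ cannot be enlarged, even by its endpoint.

\begin{theorem}\label{T3}
Let $p>2$. Then
\begin{equation}\label{bounds}
(p-1)^{-1/2}\le\alpha_p<(\|N\|_p\|N\|_{p'})^{-1}<1 .
\end{equation}
Let $f=z$ and $g=\alpha z$, and let $\pi_n$ be the uniform partition with $n$ steps.
\begin{itemize}
\item[(a)] If $\alpha_p\le\alpha<1$ and $\xi=0$, there are $c>0$ and $\xi^{\pi_n}$ such that, for large $n$,
\[
\|\xi-\xi^{\pi_n}\|_p\le e^{-c\sqrt n},\qquad\|Y_0-Y_0^{\pi_n}\|_p\ge e^{c\sqrt n}.
\]
\item[(b)] If $\alpha_p<\alpha<1$, there is $\xi$ satisfying Assumption (A) with some $q>p$ such that, with $\xi^{\pi_n}=\xi$,
\[
\limsup_{n\to\infty}\|Y_0-Y^{\pi_n}_0\|_p^{1/n}>1 .
\]
If $\alpha\|N\|_1\|N\|_p>1$, one can take $\xi$ bounded and satisfying (A) for every $q$.
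\end{itemize}
\end{theorem}

For any $\alpha>0$, the last condition holds for all large $p$.

\subsection{A scheme for all $\alpha<1$}
Let $\varrho(u)=u/\log(e+u)$ and $R_n=Z^\flat_n=0$. Once $Z^\pi_i$ is computed, put
\begin{equation}\label{lim}
\bar R_i=\E(R_{i+1}|\cF_{t_i}),\quad R_i=\bar R_i+\frac{\Delta_i}{|\pi|}\varrho\big((|Z^\pi_i|-\bar R_i)^+\big),\quad Z^\flat_i=(-R_i)\vee(Z^\pi_i\wedge R_i).
\end{equation}
The \emph{limited scheme} is \eqref{S1}--\eqref{S2} with $Z^\flat_{i+1}$ in place of $Z^\pi_{i+1}$ in \eqref{S1}. The limiter does not involve $p$, $\alpha$ or $L$.

\begin{theorem}\label{T4}
Let Assumption (A) hold, and let $2\le p<q$ and $0<a<1$. There are $K,\delta>0$, independent of $\pi$ and $\xi^\pi$, such that the limited scheme satisfies \eqref{main} for every $a$-admissible $\pi$ with $|\pi|<\delta$. In particular, on uniform partitions \eqref{main} holds for every $\alpha<1$.
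\end{theorem}

\begin{remark}
Assumption (A) is not literally implied by the assumptions of \cite{HNS}: our H\"older condition is in $L^q$, and the bound in (ii) is uniform in $t$ and $x$. The main theorem of \cite{HNS} is recovered from Theorem \ref{T2}(a) with $\alpha=0$, because the H\"older estimate for $Z$ proved there gives $\cR_p(\pi)=O(|\pi|^{1/2})$. The order $1/2$ is optimal: for $\xi=1$, $f=0$, $g=y$, both schemes reduce to Euler's method for a geometric Brownian motion. We do not decide whether Theorem \ref{T1} holds for $p=q$, or without (i).
\end{remark}

\section{Proofs of Lemmas \ref{L1} and \ref{L2}}

\begin{proof}[Proof of Lemma \ref{L1}]
Existence and uniqueness follow from \cite[Theorem 1.1]{PP}, after conditioning on $\cF^W_s\vee\cF^B_{b,T}$. If $\xi$ and $h(\cdot,0)$ are bounded, the left-hand side is finite by \cite[Theorem 1.4]{PP}. The additional hypothesis of that theorem holds for scalar equations, since
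\[
g(t,x)^2\le\tfrac{1+\alpha^2}2z^2+C\big(y^2+g(t,0)^2\big).
\]
The second order term in It\^o's formula for $|Y|^r$ is $\frac{r(r-1)}2|Y|^{r-2}(Z^2-g^2)$. With $Y^*=\sup|Y|$, Gronwall's lemma and then the BDG inequality therefore give
\[
\E\Big[(Y^*)^r+\int|Y|^{r-2}Z^2dt\Big]\le C\,\E\Big[|\xi|^r+(Y^*)^{r-1}\!\int|f(t,0)|dt+(Y^*)^{r-2}\!\int g(t,0)^2dt\Big].
\]
Young's inequality bounds $Y^*$. It\^o's formula for $Y^2$ and the BDG inequality in $L^{r/2}$ then bound $Z$. All constants stay bounded when $r$ does. General data are handled by truncation, the case $r=2$ and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $\Theta^k$ be the Picard iterates, obtained by freezing the arguments of $f$ and $g$. By (H1), the iteration contracts a suitable norm $\big(\E\int e^{\beta t}(\beta'Y_t^2+Z_t^2)dt\big)^{1/2}$. The chain rule for $h(t,\Theta^k_t)$ follows by mollifying $h$ in $x$. Hence the iterates are differentiable. For $t\ge\theta$, the process $D_\theta\Theta^{k+1}$ solves the equation with terminal value $D_\theta\xi$ and integrands
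\[
\nabla h(t,\Theta^k_t)\cdot D_\theta\Theta^k_t+(D_\theta h)(t,\Theta^k_t).
\]
These have the same Lipschitz constants as $f$ and $g$. Thus, in the above norm integrated over $\theta$, we have $\|D\Theta^{k+1}\|\le\kappa\|D\Theta^k\|+C$ with $\kappa<1$. The derivatives are bounded, so $\Theta$ is differentiable \cite[Lemma 1.2.3]{Nu}. Differentiating \eqref{eq} at times $t\ge\theta$ gives \eqref{lin}. Differentiating it at a time $t<\theta$ gives $0=v^\theta_\theta-Z_\theta$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By Lemma \ref{L1}, for $\theta'\le\theta$,
\begin{equation}\label{hol}
\begin{gathered}
\Big\|\sup_{t\ge\theta}|v^\theta_t|\Big\|_q+\|F^\theta\|_{q,[\theta,T]}\le C,\\
\Big\|\sup_{t\ge\theta}|v^\theta_t-v^{\theta'}_t|\Big\|_q+\|F^\theta-F^{\theta'}\|_{q,[\theta,T]}\le C(\theta-\theta')^{1/2}.
\end{gathered}
\end{equation}
Let $\cD_k$ be the partition of $[0,T)$ into half-open intervals of length $\ell_k=2^{-k}T$. For a family of processes $X^\theta$, put $X^{(k)}=X^\theta$ on each $[\theta,\theta+\ell_k)\in\cD_k$. Summing $q$-th powers, respectively squares, over $\cD_{k+1}$ gives
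\[
\Big\|\sup_t|v^{(k+1)}_t-v^{(k)}_t|\Big\|_q\le C\ell_k^{1/2-1/q},\qquad\|F^{(k+1)}-F^{(k)}\|_{H^q}\le C .
\]
By Lemma \ref{L2} we may choose the version $Z=\lim_kv^{(k)}$, with $Z_T=D_T\xi$. Then $Z_t=v^t_t$ almost surely for each $t$, and
\begin{equation}\label{chain}
\Big\|\sup_{t<T}|Z_t-v^{(k)}_t|\Big\|_q\le C\ell_k^{1/2-1/q},\qquad\|F^{(k)}\|_{H^q}\le C(k+1).
\end{equation}
In particular $\sup|Z|\in L^q$, and hence $\|Y_t-Y_s\|_q\le C|t-s|^{1/2}$. The task is to remove the factor $k+1$. We begin with a weak pathwise modulus for $Z$.

\begin{lemma}\label{Losc}
Let $O_j=\max_{J\in\cD_j}\osc_JZ$. Then $\|O_j\|_2\le Cj2^{-j^{1/4}}$ for $j\ge1$.
\end{lemma}

\begin{proof}
We may take $j$ large. Set
\[
k=j-\lceil\sqrt j\,\rceil,\qquad\delta=\ell_j,\qquad\tau=\ell_k,\qquad M=\tau/\delta,\qquad\tfrac12-\tfrac1r=j^{-1/4},
\]
so that $2<r<q$. Constants below do not depend on $j$. Fix $s\in\{0,\tau,\dots,T-2\tau\}$, and let $b=s+2\tau$ and $I=[s,b]$.

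\emph{Step 1: a Markovian equation on $I$.} For $u\in I$, let $\bK_u$ consist of the functions supported in $[s,u]$ with mean zero, and let $\cH_u=\cF^W_s\vee\sigma(W_u)\vee\cF^B_{u,T}$. On $\cF_u$-measurable variables, $\E^{\bK_u}=\E(\cdot|\cH_u)$. Put $\tilde\xi=\E^{\bK_b}Y_b$ and $\tilde g(u,z)=\E_s\,g(u,Y_u,z)$, and solve
\[
\tilde Y_t=\tilde\xi+\int_t^b\tilde g(u,\tilde Z_u)\dB_u-\int_t^b\tilde Z_u\,dW_u,\qquad t\in I .
\]
By \eqref{poin} and \eqref{hol},
\[
\|Y_b-\tilde\xi\|_q\le C\Big(\int_I\|v^\theta_b-v^s_b\|_q^2\,d\theta\Big)^{1/2}\le C\tau .
\]
Also $\|f(u,\Theta_u)\|_q\le C$, and
\[
\|g(u,\Theta_u)-\tilde g(u,Z_u)\|_q\le2\Big\|\sup_z|g(u,Y_u,z)-g(s,Y_s,z)|\Big\|_q\le C\sqrt\tau .
\]
Lemma \ref{L1}, applied to the difference of the two equations, gives $\|Z-\tilde Z\|_{q,I}\le C\tau$. By \eqref{hol} it follows that
\begin{equation}\label{comp}
\|v^s-\tilde Z\|_{q,I}\le C\tau .
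\end{equation}

For $\theta\in I$, the derivative $D_\theta\tilde\xi$ equals $\tilde\eta=\E^{\bK_b}\big(\frac1{2\tau}\int_Iv^u_b\,du\big)$, which does not depend on $\theta$. Lemma \ref{L2}, applied along $I$, gives a version of $\tilde Z$ with
\begin{equation}\label{Zt}
\tilde Z_t=\tilde\eta+\int_t^b\gamma_u\tilde F_u\dB_u-\int_t^b\tilde F_u\,dW_u,\qquad\gamma_u=\partial_z\tilde g(u,\tilde Z_u),\quad|\gamma_u|\le\alpha,
\end{equation}
and $D_\theta\tilde Z_u=\tilde F_u1_{\{\theta\le u\}}$. This derivative is orthogonal to $\bK_u$. By \eqref{poin}, $\tilde Z_u$ is $\cH_u$-measurable for almost every $u$, and then so are $\tilde F_u$ and $\gamma_u$.

The variable $\mu=\E_sv^s_b$ is $\cH_u$-measurable for all $u\in I$. Apply Lemma \ref{L1} to $\tilde Z-\mu$, and use \eqref{hol} and the equation for $v^s$. This gives
\begin{equation}\label{Zmu}
\sup_{u\in I}\|\tilde Z_u-\mu\|_r\le C\|\tilde\eta-\mu\|_r\le C\big(\|v^s_b-v^s_s\|_r+\sqrt\tau\big)\le C\big(\|F^{(k)}\|_{r,I}+\sqrt\tau\big).
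\end{equation}

\emph{Step 2: an operator of norm close to one.} Let $J_1,\dots,J_{2M}$ be the consecutive intervals of $\cD_j$ in $I$, and let $\nn X_r^r=\sum_l\|X\|_{r,J_l}^r$. This is the $L^r$ norm of an $L^2(0,\delta)$-valued function on $\{1,\dots,2M\}\times\Omega$. For processes on $I$ define
\[
(\Pi\psi)_u=\E(\psi_u|\cH_u),\qquad\cT\psi=\cM\Big(\int_I(\Pi\psi)_u\dB_u\Big).
\]
By It\^o's isometry, $\nn{\cT\psi}_2\le\nn\psi_2$.

We next bound $\cT$ for the exponent $q$. The operator $\Pi$ conditions first on the increasing family $\cG_u$, and then on the decreasing family $\cF^W_s\vee\sigma(W_t,t\ge u)\vee\cF^B_{u,T}$. By \eqref{dual}, it is bounded for each norm $\|\cdot\|_{q,J_l}$. If $X$ is $\cH_u$-measurable, the formula for the gradient of the heat semigroup gives
\begin{equation}\label{heat}
(\cM X)_t=\E_t\Big(X\frac{W_u-W_t}{u-t}\Big),\qquad|(\cM X)_t|^2\le\frac{\E_tX^2}{u-t},\qquad s<t<u,
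\end{equation}
while $(\cM X)_t=0$ for $t>u$. Moreover, $\cM$ commutes with the backward integral, as one checks on step processes.

To estimate $\cT\psi$ on $J_i$, split the integral over $I$. The part before $J_i$ contributes nothing. The part over $J_i\cup J_{i+1}$ is bounded by two applications of the BDG inequality. For the remaining part, use the BDG inequality and \eqref{heat} at each fixed $t\in J_i$. We obtain
\[
\|\cT\psi\|_{q,J_i}^2\le C\sum_{l\ge i}\frac{\|\psi\|_{q,J_l}^2}{1+l-i}.
\]
Young's convolution inequality gives $\nn{\cT\psi}_q\le C\sqrt{\log M}\,\nn\psi_q\le Cj\nn\psi_q$. Complexification preserves the bound $1$ for the exponent $2$. By the Riesz--Thorin theorem, the norm of $\cT$ for $\nn\cdot_r$ is therefore at most $(Cj)^{Cj^{-1/4}}$, which tends to $1$. Thus, for large $j$,
\begin{equation}\label{contr}
\nn{\cT(\gamma\psi)}_r\le\tfrac{1+\alpha}2\nn\psi_r .
\end{equation}

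\emph{Step 3: a Meyers estimate.} Let $\chi$ equal $1$ on $[s,s+3\tau/2]$ and decrease linearly to $0$ at $b$. Integrate $d(\chi(\tilde Z-\mu))$ over $I$ and apply $\cM$. By \eqref{Zt} and the $\cH_u$-measurability of $\gamma_u\tilde F_u$, we have on $I$
\[
\chi\tilde F=\cT(\gamma\chi\tilde F)-\cM\Big(\int_I\chi'_u(\tilde Z_u-\mu)\,du\Big).
\]
By \eqref{heat}, the last term has $L^r$ norm at most $C\tau^{-1/2}\sup_u\|\tilde Z_u-\mu\|_r$ at each time. Since $\nn{\tilde F}_r<\infty$, estimates \eqref{contr} and \eqref{Zmu} yield
\begin{equation}\label{mey}
\nn{\chi\tilde F}_r\le CM^{1/r-1/2}\big(\|F^{(k)}\|_{r,I}+\sqrt\tau\big).
\end{equation}

\emph{Step 4: return to $Z$.} Let $J=[t,t+\delta)\in\cD_j$ lie in $[s,s+\tau)$. Put $J^*=[t,t+2\delta]$ and $\mu_J=\E_t\tilde Z_{t+2\delta}$. The variable $\mu_J$ is $\cF_u$-measurable for all $u\in J^*$, and $\|\mu_J\|_q\le C$. By \eqref{Zt},
\[
\Big\|\sup_{J^*}|\tilde Z-\mu_J|\Big\|_r\le2\|\osc_{J^*}\tilde Z\|_r\le C\|\tilde F\|_{r,J^*}.
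\]
Let $\chi_J$ equal $1$ on $J$ and decrease linearly to $0$ at $t+2\delta$. The pair $\chi_J(v^s-\mu_J,F^s)$ solves \eqref{lin} on $J^*$ with $\eta=0$ and
\[
\varphi=\chi_J(\mu_J\partial_yf+D_sf)-\chi_J'(v^s-\mu_J),\qquad\psi=\chi_J(\mu_J\partial_yg+D_sg).
\]
Lemma \ref{L1} and \eqref{comp} give
\begin{equation}\label{cacc}
\|\osc_Jv^s\|_r\le C\delta^{-1/2}\|v^s-\mu_J\|_{r,J^*}+C\sqrt\delta\le C\|\chi\tilde F\|_{r,J^*}+CM\sqrt\delta .
\end{equation}
Take the $\ell^r$ norm of \eqref{cacc} over all $J$ and $s$. By \eqref{mey} and \eqref{chain},
\[
\Big\|\max_{J\subset[0,T-\tau)}\osc_Jv^{(k)}\Big\|_r\le CjM^{1/r-1/2}+CM\delta^{1/2-1/r}\le Cj2^{-j^{1/4}}+C2^{\sqrt j-j^{3/4}}.
\]

It remains to treat $s=T-\tau$. Here \eqref{poin} and (A)(iii) give $\|D_s\xi-\E_sD_s\xi\|_q\le C\sqrt\tau$. Lemma \ref{L1}, applied to $v^s-\E_sD_s\xi$, then gives $\|\osc_{[s,T]}v^s\|_q\le C\sqrt\tau$. The first bound in \eqref{chain} completes the proof.
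\end{proof}

\begin{lemma}\label{Lcoef}
For every $1\le\rho<\infty$ there is $C$ such that, for all $k\ge1$ and $I\in\cD_k$,
\[
\Big\|\sup_{t<T}|c_t-\E^Ic_t|\Big\|_\rho\le Ck^{-2}.
\]
\end{lemma}

\begin{proof}
Let $X^I$ be obtained from $X$ by replacing the increments of $W$ on $I$ with those of an independent Brownian motion. Then $\E^IX=\E(X^I|W,B)$. Call a family of nonnegative variables $X_I$ \emph{negligible} if $\max_{I\in\cD_k}\E(X_I\wedge1)$ decays faster than every power of $k$. Sums and positive powers of negligible families are negligible. As $c$ is bounded, it suffices to show that $\sup_t|c_t-c^I_t|$ is negligible.

By \eqref{poin}, \eqref{hol} and (A)(ii), for each $(t,x)$,
\begin{equation}\label{res}
\|Y_t-Y^I_t\|_2+\|h(t,x)-h^I(t,x)\|_2+\|Z-Z^I\|_{H^2}\le C2^{-k/2}.
\end{equation}
Let $j=\lceil k/12\rceil$. Averaging over the intervals of $\cD_j$ gives
\[
\sup_{t<T}|Z_t-Z^I_t|\le O_j+O_j^I+\Big(\ell_j^{-1}\int_0^T|Z_t-Z_t^I|^2dt\Big)^{1/2},
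\]
which is negligible by Lemma \ref{Losc}.

By Kolmogorov's criterion, the moduli of continuity at scale $\ell_j$ of $Y$, and of $h(\cdot,x)$ uniformly in $x$, are negligible. Apply \eqref{res} on a net of mesh $O(2^{-j})$ in $[0,T]\times\{|x|\le2^j\}$, which has $O(2^{5j})$ points. Together with (H1), this shows that $\sup_t|Y_t-Y^I_t|$ and
\[
X=\sup_{t,\ |x|\le2^j}|h(t,x)-h^I(t,x)|
\]
are negligible. By (A)(i), for $|x|\le2^j-1$ and $0<\varepsilon\le1$,
\[
|\nabla(h-h^I)(t,x)|\le C(\varepsilon^\lambda+X/\varepsilon).
\]
Taking $\varepsilon=\sqrt X$, we get $\sup_t|c_t-c_t^I|\le C\sup_t|\Theta_t-\Theta_t^I|^\lambda+CX^{\lambda/2}$ on the event $\{X\le1,\ \sup|\Theta|\le2^j-1\}$. The indicator of the complementary event is negligible, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $u\ge\theta$ put
\[
\Lambda^\theta_u=F^\theta_u-v_u[D_u\sd^\theta],
\]
choosing a version measurable in $u$. By Lemma \ref{L1} and (A)(iii),
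\begin{equation}\label{FL}
\|F^\theta_u-\Lambda^\theta_u\|_q\le C .
\end{equation}
Let $I=[\theta,\theta+\ell_k)\in\cD_k$ with $k\ge1$. Let $\theta'$ be the left endpoint of its parent in $\cD_{k-1}$, and put $\sd=\sd^\theta-\sd^{\theta'}$. Denote by $(\bar v[\cdot],\bar F[\cdot])$ the solution of \eqref{lin} with $c$ replaced by $\E^Ic$. These coefficients have zero derivative along $I$. Lemma \ref{L2} therefore gives $\bar F_u[\sd]=\bar v_u[D_u\sd]$ for almost every $u\in I$. Hence, on $I$,
\begin{equation}\label{comm}
\Lambda^{(k)}_u-\Lambda^{(k-1)}_u=(F-\bar F)_u[\sd]-(v-\bar v)_u[D_u\sd].
\end{equation}
For any data $\mathsf e$, the difference $(v-\bar v,F-\bar F)[\mathsf e]$ solves \eqref{lin} with zero terminal value and sources $(c^h-\E^Ic^h)\cdot(\bar v,\bar F)[\mathsf e]$. By Lemmas \ref{L1} and \ref{Lcoef} with $1/\rho=1/p-1/q$,
\[
\|(v-\bar v)_t[\mathsf e]\|_p+\|(F-\bar F)[\mathsf e]\|_{p,[t,T]}\le Ck^{-2}|\mathsf e|_t .
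\]
Since $|\sd|_\theta\le L\sqrt{\ell_k}$ and $|D_u\sd|_u\le2L$, the norm $\|\cdot\|_{p,I}$ of \eqref{comm} is at most $Ck^{-2}\sqrt{\ell_k}$. Summing squares over $I$ gives $\|\Lambda^{(k)}-\Lambda^{(k-1)}\|_{H^p}\le Ck^{-2}$. Therefore
\[
\Lambda^*=\sup_k|\Lambda^{(k)}|\quad\text{satisfies}\quad\|\Lambda^*\|_{H^p}<\infty .
\]

Now take any partition $\pi$, and put $F^\pi=F^{t_i}$ on $J_i=[t_i,t_{i+1})$. For each $i$ choose $k$ with $\ell_k\le\Delta_i<2\ell_k$. Then $J_i$ meets at most three intervals of $\cD_k$, so \eqref{hol} and \eqref{FL} give $\|F^\pi-\Lambda^{(k)}\|_{p,J_i}\le C\sqrt{\Delta_i}$. Thus $\|F^\pi\|_{H^p}\le\|\Lambda^*\|_{H^p}+C$. As in \cite{HNS}, write
\[
Z_{t_{i+1}}-Z_{t_i}=\big(v^{t_{i+1}}_{t_{i+1}}-v^{t_i}_{t_{i+1}}\big)+\big(v^{t_i}_{t_{i+1}}-v^{t_i}_{t_i}\big).
\]
The first term has $L^p$ norm at most $C\sqrt{\Delta_i}$. By \eqref{lin}, the second terms are the increments of a single process as in \eqref{ito}. Its integrands are bounded in $H^p$ uniformly in $\pi$, by the bound on $F^\pi$, \eqref{hol} and (A)(ii). Hence $V_p(Z)<\infty$.
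\end{proof}

\section{Proof of Theorem \ref{T2}}

Fix $p\ge2$ and $0<a<1$, and put $\Phi(m,s)=\E|m+sN|^p$. This function is convex, and even in each variable. Let $U\in L^p$ be defined on the same space as $N$, and write
\[
m=\E U,\qquad\zeta=\E(UN),\qquad Q=\E|U|^p-|m|^p .
\]
The elementary inequality $|m+d|^p\ge|m|^p+p|m|^{p-2}md+c(|m|^{p-2}d^2+|d|^p)$ gives
\begin{equation}\label{Q}
Q\ge c\,\E\big(|m|^{p-2}|U-m|^2+|U-m|^p\big)\ge c\big(|m|^{p-2}\zeta^2+|\zeta|^p\big).
\end{equation}

\begin{lemma}\label{LG}
There are $\vartheta<1$ and $C_0\ge0$, depending only on $p$ and $a$, such that
\[
\Phi(m,s)\le|m|^p+\vartheta Q+C_0s^p\qquad\text{for }0\le s\le a|\zeta| .
\]
If $a<\alpha_p$, one can take $C_0=0$.
\end{lemma}

\begin{proof}
By \eqref{ap} applied to $\E(U|N)$, we have $\Phi(m,\alpha_p\zeta)\le|m|^p+Q$. If $a<\alpha_p$, convexity in $s$ gives the claim with $\vartheta=a/\alpha_p$ and $C_0=0$.

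In general take $\vartheta=a$. The case $m=0$ is clear, so by homogeneity and symmetry let $m=1$ and $\zeta\ge0$. Put $t=s/a\le\zeta$ and $V=1+(p-1)tN$. Young's inequality gives
\[
\E|U|^p\ge p\,\E(UV)-(p-1)\E|V|^{p'}\ge1+\tfrac{p(p-1)}2t^2+o(t^2),
\]
with a remainder independent of $U$. On the other hand, $\Phi(1,s)=1+\frac{p(p-1)}2s^2+o(s^2)$. Since $at^2=s^2/a$, we obtain $\Phi(1,s)\le1+aQ$ for $s\le s_0(p,a)$. For $s>s_0$ we have $\Phi(1,s)\le C_0s^p$.
\end{proof}

We now prove a discrete counterpart of Lemma \ref{L1}. Let $N_i=\Delta B_{i-1}/\sqrt{\Delta_{i-1}}$, which is independent of $\cF^W_T\vee\cF^B_{t_i,T}$. Suppose that $y_i,\varphi_i,\sigma_i\in L^p(\cF_{t_i})$ satisfy, for $0\le i<n$,
\begin{equation}\label{rec}
u_i=y_{i+1}+\sigma_{i+1}N_{i+1},\qquad m_i=\E_{t_i}u_i,\qquad y_i=m_i+\varphi_i .
\end{equation}
Put $d_i=u_i-m_i$, $\zeta_i=\E_{t_i}(u_i\Delta W_i)/\sqrt{\Delta_i}$ and $S=(\sum d_i^2)^{1/2}$. At the endpoints we set $u_n=m_n=y_n$, $u_{-1}=y_0$, and $d_n=\zeta_n=\varphi_n=\sigma_0=N_0=\Delta_{-1}=\Delta_n=0$.

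\begin{proposition}\label{PS}
Suppose that, for nonnegative variables $e_i,e_i'$ and $s_i\le a|\zeta_i|$,
\[
|\varphi_i|\le L\big(\Delta_i|y_i|+\sqrt{\Delta_i}|\zeta_i|\big)+e_i,\qquad|\sigma_i|\le s_i+k_i,\qquad k_i:=L\sqrt{\Delta_{i-1}}|y_i|+e'_i .
\]
Let $A=|y_n|+\sum e_i+(\sum e_i'^2)^{1/2}$. There are $C,\delta>0$, depending only on $p,a,L,T$, such that for $|\pi|<\delta$,
\[
\Big\|\max_i|y_i|\Big\|_p+\|S\|_p\le C\Big(\|A\|_p+C_0\Big\|\max_is_i\Big\|_p\Big).
\]
\end{proposition}

\begin{proof}
We may assume $A\in L^p$. Let $Q_i=\E_{t_i}|u_i|^p-|m_i|^p$ and $m^*=\max|m_i|$, and put
\begin{gather*}
\rho_i=|m_i|^{p-1}|\varphi_i|+|\varphi_i|^p+|m_i|^{p-2}k_i^2+k_i^p,\\
\Gamma_0=\E\Big(A^p+C_0\sum s_i^p\Big),\qquad\Gamma=\Gamma_0+\E\big((m^*)^{p-1}A\big).
\end{gather*}

\emph{Step 1: moments.} For $s\ge0$ we have $|\partial_m\Phi|\le C(|m|+s)^{p-1}$. Gaussian integration by parts gives $0\le\partial_s\Phi\le Cs(|m|+s)^{p-2}$. By Young's inequality, for every $\varepsilon>0$,
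\[
\E(|u_{i-1}|^p|\cF_{t_i})\le\Phi(m_i+\varphi_i,s_i+k_i)\le\Phi(m_i,s_i)+\varepsilon\big(|m_i|^{p-2}s_i^2+s_i^p\big)+C_\varepsilon\rho_i .
\]
Apply Lemma \ref{LG} and \eqref{Q} conditionally on $\cG_{t_i}$. For some $\vartheta'<1$ this gives
\begin{equation}\label{one}
\E|u_{i-1}|^p\le\E|u_i|^p-(1-\vartheta')\E Q_i+C_0\E s_i^p+C\E\rho_i .
\end{equation}
If $L|\pi|\le\frac12$, then $|\varphi_i|\le2L(\Delta_i|m_i|+\sqrt{\Delta_i}|\zeta_i|)+2e_i$. So, by \eqref{Q}, for every $\varepsilon>0$ and all sufficiently small $|\pi|$,
\begin{equation}\label{rho}
\rho_i\le\varepsilon Q_i+C_\varepsilon\big((\Delta_{i-1}+\Delta_i)|m_i|^p+\rho_i'\big).
\end{equation}
Here $\rho_i'$ is $\rho_i$ with $(e_i,e_i')$ in place of $(|\varphi_i|,k_i)$, so that $\E\sum\rho_i'\le C\Gamma$. Insert \eqref{rho} into \eqref{one} with $\varepsilon$ small, and use $\E|m_i|^p\le\E|u_i|^p$. The discrete Gronwall lemma gives
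\begin{equation}\label{diss}
\max_i\E|u_i|^p+\sum_i\E(Q_i+\rho_i)\le C\Gamma .
\end{equation}

\emph{Step 2: the maximum.} Let $X_i=\rho_i+|m_i|^{p-2}\sigma_i^2N_i^2+|\sigma_iN_i|^p$. By \eqref{Q} and \eqref{diss}, $\sum\E X_i\le C\Gamma$. Bound $|u_{i-1}|^p$ from below by convexity at $m_{i-1}$, and from above by Taylor's formula at $m_i$. This gives
\[
|m_{i-1}|^p\le|m_i|^p+p|m_i|^{p-2}m_i\sigma_iN_i-p|m_{i-1}|^{p-2}m_{i-1}d_{i-1}+CX_i .
\]
The second and third terms on the right are backward and forward martingale differences, respectively. Summing and using the BDG inequality in $L^1$, we get
\[
\E(m^*)^p\le C\Gamma+C\,\E\Big[(m^*)^{p/2}\Big(\sum|m_i|^{p-2}(d_i^2+\sigma_i^2N_i^2)\Big)^{1/2}\Big]\le C\Gamma+C\big(\Gamma\,\E(m^*)^p\big)^{1/2}.
\]
Thus $\E(m^*)^p\le C\Gamma$, and Young's inequality gives $\Gamma\le C\Gamma_0$. Put
\[
w_i=|d_i|+(\E_{t_i}d_i^2)^{1/2}+|\sigma_i|(1+|N_i|),\qquad X=A+\max_i(|m_i|+|y_i|+w_i).
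\]
Since $\E(w_i^p+|\varphi_i|^p)\le C\E(Q_i+\rho_i)$, we conclude that $\E X^p\le C\Gamma_0$.

\emph{Step 3: the square function.} Fix $a<a_1<1$. Then $\sigma_i^2\le a_1^2\E_{t_i}d_i^2+Ck_i^2$. We have the identities
\[
u_i^2=m_i^2+2m_id_i+d_i^2,\qquad u_{i-1}^2=m_i^2+\varphi_i(m_i+y_i)+2y_i\sigma_iN_i+\sigma_i^2N_i^2 .
\]
Subtracting them and summing over $i$ gives
\begin{align*}
(1-a_1^2)S^2\le{}&CX^2+2X\sum|\varphi_i|+\sum\big(2y_i\sigma_iN_i+\sigma_i^2(N_i^2-1)\big)\\
&-\sum\big(2m_id_i+a_1^2(d_i^2-\E_{t_i}d_i^2)\big).
\end{align*}
The last two sums are martingales, one backward and one forward, with differences bounded by $CXw_i$. Let $w=(\sum w_i^2)^{1/2}$. Then $\sum|\varphi_i|\le C(X+w)$. The BDG inequalities give
\[
\Big\|\Big(\sum\sigma_i^2N_i^2\Big)^{1/2}\Big\|_p\le C\Big\|\sum\sigma_iN_i\Big\|_p\le C\Big\|\Big(\sum\sigma_i^2\Big)^{1/2}\Big\|_p,
\]
so $\|w\|_p\le C(\|S\|_p+\|X\|_p)$ by \eqref{dual}. Taking $L^{p/2}$ norms in the bound for $S^2$, we find $\|S\|_p^2\le C\|X\|_p(\|S\|_p+\|X\|_p)$. Therefore $\E(X^p+S^p)\le C\Gamma_0$.

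This finishes the proof if $C_0=0$, which covers $p=2$ because $\alpha_2=1$. For $p>2$, \eqref{dual} gives $\E\sum s_i^p\le C\|\max s_i\|_p^{p-2}\|S\|_p^2$, and Young's inequality concludes.
\end{proof}

The next statement serves both schemes.

\begin{proposition}\label{PE}
Assume (H2)$_p$, and let $\pi$ be $a$-admissible with $|\pi|<\delta$. Run \eqref{S1}--\eqref{S2} with variables $Z^\flat_i\in L^p(\cF_{t_i})$, $Z^\flat_n=0$, as the last argument of $g$. Let $\hat Z$ be as in the definition of $\cR_p$, and suppose that $|Z^\flat_i-\hat Z_i|\le|Z^\pi_i-\hat Z_i|+\kappa_i$ with $\kappa_i\ge0$. Then
\begin{align*}
\cE_p(\pi)\le C\Big(&\|\xi-\xi^\pi\|_p+|\pi|^{1/2}+\cR_p(\pi,\hat Z)\\
&+\Big\|\Big(\sum\Delta_i\kappa_i^2\Big)^{1/2}\Big\|_p+C_0|\pi|^{1/2}\Big\|\max_i|Z^\flat_i-\hat Z_i|\Big\|_p\Big).
\end{align*}
\end{proposition}

\begin{proof}
Let $\varepsilon=|\pi|^{1/2}+\cR_p(\pi,\hat Z)$. On $[t_i,t_{i+1})$ put
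\[
r^f_t=f(t,\Theta_t)-f(t_i,Y_{t_i},\hat Z_i),\qquad r^g_t=g(t,\Theta_t)-g(t_{i+1},Y_{t_{i+1}},\hat Z_{i+1}).
\]
Lemma \ref{L1} and \eqref{ito} show that $V_p(Y)<\infty$. Hence (H2)$_p$ and \eqref{mod} give $\|r^f\|_{H^p}+\|r^g\|_{H^p}\le C\varepsilon$. Define
\[
\Xi_i=\int_{t_i}^Tr^f_t\,dt+\int_{t_i}^Tr^g_t\dB_t,\qquad\hat y_i=\E_{t_i}\Xi_i=\E_{t_i}\Xi_0-(\Xi_0-\Xi_i),\qquad\hat z=\cM\Xi_0 .
\]
Then $\hat y_i$ is $\cF_{t_i}$-measurable, and $\|\max|\hat y_i|\|_p+\|\hat z\|_{H^p}\le C\varepsilon$.

Put $y_i=Y_{t_i}-Y^\pi_i-\hat y_i$ and $z=Z-Z^{1,\pi}-\hat z$. Subtracting the scheme from \eqref{eq} shows that \eqref{rec} holds with $y_n=\xi-\xi^\pi$, $d_i=\int_{t_i}^{t_{i+1}}z\,dW$, and
\begin{align*}
\varphi_i&=\Delta_i\big(f(t_i,Y_{t_i},\hat Z_i)-f(t_i,Y^\pi_i,Z^\pi_i)\big),\\
\sigma_i&=\sqrt{\Delta_{i-1}}\big(g(t_i,Y_{t_i},\hat Z_i)-g(t_i,Y^\pi_i,Z^\flat_i)\big).
\end{align*}
Since $\Delta_iZ^\pi_i=\E_{t_i}\int_{t_i}^{t_{i+1}}Z^{1,\pi}_tdt$, we have
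\begin{equation}\label{nu}
\sqrt{\Delta_i}(\hat Z_i-Z^\pi_i)=\zeta_i+\nu_i,\qquad\nu_i=\Delta_i^{-1/2}\,\E_{t_i}\int_{t_i}^{t_{i+1}}(\hat Z_i-Z_t+\hat z_t)\,dt .
\end{equation}
Set $\nu_n=0$. By \eqref{dual}, $\|(\sum\nu_i^2)^{1/2}\|_p\le C\varepsilon$. By (H1) and admissibility, Proposition \ref{PS} applies with
\begin{gather*}
e_i=L\big(\Delta_i|\hat y_i|+\sqrt{\Delta_i}|\nu_i|\big),\qquad e_i'=L\sqrt{\Delta_{i-1}}|\hat y_i|+|\nu_i|+\sqrt{\Delta_i}\kappa_i,\\
s_i=\min\big(a|\zeta_i|,\ |\pi|^{1/2}|Z^\flat_i-\hat Z_i|\big).
\end{gather*}
This bounds the first term of $\cE_p(\pi)$. The second is bounded because $\|z\|_{H^p}\le C\|S\|_p$. For the third, use \eqref{nu} and $\|(\sum\zeta_i^2)^{1/2}\|_p\le C\|S\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The estimate in (a) is Proposition \ref{PE} with $Z^\flat=Z^\pi$, $\kappa=0$ and $C_0=0$. The adapted processes
\[
Z^\varepsilon_t=\E_t\Big(\frac1\varepsilon\int_t^{(t+\varepsilon)\wedge T}Z_u\,du\Big)
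\]
are continuous in $L^p$ and vanish at $T$. By \eqref{dual} they converge to $Z$ in $H^p$. Taking $\hat Z_i=Z^\varepsilon_{t_i}$ shows that $\cR_p(\pi)\to0$.

For (b), take $\hat Z_i=Z_{t_i}$ for $i<n$. Theorem \ref{T1} and \eqref{mod} give
\begin{equation}\label{Rp}
\cR_p(\pi,\hat Z)\le|\pi|^{1/2}\big(V_p(Z)+\|Z_T\|_p\big),
\end{equation}
and \eqref{main} follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\emph{Step 1: proof of \eqref{bounds}.} Gaussian hypercontractivity \cite[Section 1.4]{Nu} gives $\|m+sN\|_p^2\le m^2+(p-1)s^2$. Together with $m^2+\zeta^2\le\|U\|_p^2$, this proves the lower bound.

Let $\beta=(\|N\|_p\|N\|_{p'})^{-1}$. H\"older's inequality is strict here, so $\beta<1$. Put $U_0=\sgn(N)|N|^{p'-1}$ and $\mu=\E|N|^{p'}$. Then
\[
\E(U_0N)=\E|U_0|^p=\Phi(0,\beta\mu)=\mu .
\]
Let $G$ be a bounded even function of $N$ with $\E G=1$. The variable $U=U_0+\varepsilon G$ has $m=\varepsilon$ and $\zeta=\mu$. Using $\E|N|^r=(r-1)\E|N|^{r-2}$, valid for $r>1$, we get
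\begin{align*}
\E|U|^p&=\mu+\tfrac{p(p-1)}2\varepsilon^2\,\E\big(|N|^{2-p'}G^2\big)+o(\varepsilon^2),\\
\Phi(\varepsilon,\beta\mu)&=\mu+\frac{p\,\varepsilon^2}{2\beta^2\mu}+o(\varepsilon^2).
\end{align*}
If $G$ is proportional to $|N|^{p'-2}\wedge M$ and $M\to\infty$, then $(p-1)\E(|N|^{2-p'}G^2)\to1/\mu$. Since $\beta<1$, the inequality in \eqref{ap} fails for $a=\beta$, and hence for every $a\ge\beta$. Thus $\alpha_p<\beta$.

\emph{Step 2: an extremal function.} Fix $a\in(\alpha_p,1)$ and let $a_l\downarrow\alpha_p$ with $\alpha_p<a_l\le a$. There are functions $U_l$ of $N$ with $\|U_l\|_p=1<\Phi(m_l,a_l\zeta_l)$. In particular $\zeta_l\ne0$. Lemma \ref{LG} gives $(1-\vartheta)Q_l\le C_0|\zeta_l|^p$. By \eqref{Q} and $p>2$, it follows that $|m_l|\le C|\zeta_l|$. Hence $1<\Phi(m_l,a_l\zeta_l)\le C|\zeta_l|^p$.

A weak limit point $U$ therefore satisfies $\|U\|_p\le1\le\Phi(m,\alpha_p\zeta)$ and $\zeta\neq0$. Also $m\ne0$, for otherwise $1\le\alpha_p|\zeta|\|N\|_p\le\alpha_p/\beta$. Replacing $U(x)$ by $\pm U(\pm x)$, we arrange that $m,\zeta>0$.

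\emph{Step 3: products.} Let $\Delta=T/n$. Take $k\in L^2(0,1)$ of norm one with $\kappa=\int_0^1k>0$. For any function $U$ with $U(N)\in L^p$, put
\[
\xi_n=\prod_{i=0}^{n-1}U(w_i),\qquad w_i=\Delta^{-1/2}\int_{t_i}^{t_{i+1}}k\Big(\frac{t-t_i}\Delta\Big)dW_t .
\]
Then $\E U(w_i)=m$ and $\E(U(w_i)\Delta W_i)=\kappa\zeta\sqrt\Delta$. Let $\bar m=m+\kappa\zeta\sqrt\Delta$. For the scheme started from $\xi_n$, backward induction gives
\[
Y^\pi_i=\bar mP_i,\qquad\sqrt\Delta\,Z^\pi_i=\kappa\zeta P_i,\qquad P_i=\prod_{j<i}U(w_j)\prod_{j=i+1}^{n-1}(\bar m+\alpha\kappa\zeta N_j),\qquad i<n .
\]
By independence,
\begin{equation}\label{prod}
\|Y^\pi_0\|_p=|\bar m|\,\|\bar m+\alpha\kappa\zeta N\|_p^{\,n-1}.
\end{equation}

For (a), take $k=1$ and $U$ from Step 2. Then $\|\xi_n\|_p\le1$, $\Phi(m,\alpha\zeta)\ge1$ and $\partial_m\Phi(m,\alpha\zeta)>0$. By convexity, $\Phi(\bar m,\alpha\zeta)\ge1+c'n^{-1/2}$ with $c'>0$. So \eqref{prod} is at least $e^{2c\sqrt n}$ for some $c>0$ and all large $n$. Take $\xi^{\pi_n}=e^{-c\sqrt n}\xi_n$.

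For (b), note that $\Phi(m,\alpha\zeta)>1$ when $\alpha>\alpha_p$. By approximation and normalization, we can choose $U\in C_c^\infty(\mathbb R)$, $k\in C_c^\infty(0,1)$ and $q>p$ such that
\[
\|U(N)\|_q=1,\qquad m,\zeta>0,\qquad\Lambda:=\|m+\alpha\kappa\zeta N\|_p>1 .
\]
If $\alpha\|N\|_1\|N\|_p>1$, approximating the sign function achieves this with $q=\infty$. Direct differentiation shows that the $L^q$ norms of $\xi_n$, $D_\theta\xi_n$ and $D_uD_\theta\xi_n$, and the Lipschitz constant of $\theta\mapsto D_\theta\xi_n\in L^q$, are $O(n^2)$. Hence $\xi(x)=\sum_lx_ll^{-2}\xi_l$ belongs to $L^q$ and satisfies Assumption (A) for every $x\in\ell^1$.

Start the scheme from $\xi(x)$. The bounded linear maps $x\mapsto\Lambda^{-n/2}Y^{\pi_n}_0$ from $\ell^1$ to $L^p$ have norms at least $mn^{-2}\Lambda^{n/2-1}$, by \eqref{prod}. The Banach--Steinhaus theorem provides an $x$ at which they are unbounded. Since $Y_0\in L^p$, this proves (b). \qed

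\section{Proof of Theorem \ref{T4}}

We apply Proposition \ref{PE} with $\hat Z_i=Z_{t_i}$ for $i<n$. In view of \eqref{Rp}, only its last two terms need to be estimated. Put
\[
Z^*=\sup_t|Z_t|\in L^q,\qquad G_i=\E_{t_i}Z^*\ge|\hat Z_i|,\qquad o_i=(|Z^\pi_i|-\bar R_i)^+,\qquad\lambda_i=\Delta_i/|\pi| .
\]

\emph{Step 1: the error caused by the limiter.} The variable $Z^\flat_i$ is the projection of $Z^\pi_i$ on $[-R_i,R_i]$. This projection is a contraction. It moves $Z^\pi_i$ by at most $o_i$ and $\hat Z_i$ by at most $Z^*$, and it fixes $\hat Z_i$ when $R_i\ge G_i$. We may therefore take
\[
\kappa_i=(o_i\wedge Z^*)1_{\{R_i<G_i\}}.
\]
Let $b_i=\lambda_i\varrho(o_i)1_{\{R_i<G_i\}}$. By \eqref{lim} and concavity of the minimum,
\[
b_i\le R_i\wedge G_i-\bar R_i\wedge G_i\le R_i\wedge G_i-\E_{t_i}(R_{i+1}\wedge G_{i+1}).
\]
Hence $\E_{t_i}\sum_{j\ge i}b_j\le G_i$, and \eqref{garsia} gives $\|\sum b_i\|_p\le p\|Z^*\|_p$. Since $\kappa_i=\varrho(\kappa_i)\log(e+\kappa_i)$ and $\varrho$ is increasing,
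\[
\sum\Delta_i\kappa_i^2\le|\pi|\,Z^*\log(e+Z^*)\sum b_i .
\]
As $q>p$, the Cauchy--Schwarz inequality gives $\|(\sum\Delta_i\kappa_i^2)^{1/2}\|_p\le C|\pi|^{1/2}$. For $p=2$ we have $C_0=0$, and the proof is complete.

\emph{Step 2: the size of the levels.} Let $p>2$ and $M\ge1$. Put $\delta_i=|Z^\pi_i-\hat Z_i|$ and $P_i=(R_i-G_i-M)^+$. Since $0\le\varrho'\le1$, the function $(r,z)\mapsto r+\lambda_i\varrho((z-r)^+)$ is nondecreasing in both variables. With $x=\E_{t_i}P_{i+1}$, we have $\bar R_i\le G_i+M+x$ and $|Z^\pi_i|\le G_i+\delta_i$. Therefore
\[
P_i\le x+\lambda_i\varrho(o),\qquad o=(\delta_i-M-x)^+ .
\]
If $o>0$, then $\delta_i>M$. In that case $\varrho(o)\le\varrho(\delta_i)\le\delta_i/\log(e+M)$ and $2x+o\le2\delta_i$. So in all cases
\[
P_i^2\le\E_{t_i}P_{i+1}^2+\frac{2\lambda_i\delta_i^2}{\log(e+M)} .
\]
Iterate from $P_n=0$ and apply Doob's inequality in $L^{p/2}$. Using \eqref{Rp}, we obtain
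\[
|\pi|^{1/2}\Big\|\max_iP_i\Big\|_p\le\frac{C\|(\sum\Delta_i\delta_i^2)^{1/2}\|_p}{\sqrt{\log(e+M)}}\le\frac{C(\cE_p(\pi)+|\pi|^{1/2})}{\sqrt{\log(e+M)}} .
\]
Finally, $|Z^\flat_i-\hat Z_i|\le R_i+G_i\le P_i+2G_i+M$. Proposition \ref{PE} and Step 1 now give
\[
\cE_p(\pi)\le C\big(\|\xi-\xi^\pi\|_p+M|\pi|^{1/2}\big)+\frac{C\,\cE_p(\pi)}{\sqrt{\log(e+M)}},
\]
with $C$ independent of $M$. All variables of the scheme belong to $L^p$, so $\cE_p(\pi)$ is finite. Fixing $M$ large enough to absorb the last term proves \eqref{main}. \qed

\end{document}
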